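\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\boldsymbol{\zeta}}

\title[Failure of closed range in projective space]{Failure of closed range for $\db_b$ on pseudoconvex boundaries in projective space}
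\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Shaw, Boas--Shaw and Kohn, the tangential Cauchy--Riemann operator $\db_b$ has closed range in $L^2$ on the boundary of every smooth bounded pseudoconvex domain in $\CC^n$. We construct pseudoconvex domains in the projective space $\PP^n$ on whose boundaries the range of $\db_b$ is not closed. The boundary is of class $C^2$ if $n\geq 5$, and of class $C^{1,\alpha}$, with $\alpha<1$ arbitrary, if $n=3,4$. Among unramified domains over $\PP^n$, we obtain examples with $C^\infty$ boundary for every $n\geq 3$. The boundaries contain a compact set laminated by complex curves, and the proof proceeds by scaling along one of these curves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The closed range problem for $\db_b$}
Let $M$ be the boundary of a relatively compact domain in a complex manifold. The $L^2$ existence theory for the tangential Cauchy--Riemann equation
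\[
\db_b u=f
\]
rests on the range of $\db_b$ being closed. For the operator acting on functions, this means that
\begin{equation}\label{eq:intro}
\operatorname{dist}_{L^2(M)}(u,\ker\db_b)\leq C\lVert \db_bu\rVert_{L^2(M)},
\end{equation}
or, equivalently, that the spectrum of the Kohn Laplacian $\db_b^*\db_b$ has a gap above zero.

Closed range holds in all degrees on the boundary of a smooth bounded pseudoconvex domain in $\CC^n$ (Shaw \cite{Shaw1985}, Boas--Shaw \cite{BoasShaw}) or in a Stein manifold (Kohn \cite{Kohn1986}). The proofs use weights built from a function that is strictly plurisubharmonic up to the boundary. A pseudoconvex domain $\Omega\subsetneq\PP^n$ is Stein \cite{Takeuchi}, but its closure comes with no such function. The question of closed range for $\db_b$ is among the open problems in Shaw's recent survey of the $L^2$ theory on projective space \cite{Shaw2025}.

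\subsection{Informal description of the results}
We show that pseudoconvexity does not imply \eqref{eq:intro} in projective space. Theorem \ref{thm:main} provides counterexamples in each of the following classes:
\begin{itemize}
\item[(A)] pseudoconvex domains in $\PP^n$ with $C^2$ boundary, for every $n\geq5$;
\item[(B)] pseudoconvex domains in $\PP^3$ and $\PP^4$ with $C^{1,\alpha}$ boundary, for every $\alpha<1$;
\item[(C)] unramified pseudoconvex domains over $\PP^n$ with $C^\infty$ boundary, for every $n\geq3$.
\end{itemize}
In (C), the domain is relatively compact in a manifold that has a local biholomorphism to $\PP^n$. We do not obtain a subdomain of $\PP^n$ with $C^\infty$ boundary, and we prove nothing about $\PP^2$.

Here is the mechanism. Up to a finite map, our boundaries contain a compact three-manifold $\Lambda$ foliated by complex curves, and are strictly pseudoconvex elsewhere. Magnifying the directions transversal to a simply connected leaf produces a model hypersurface. In the simplest case it is the tube
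\[
\im s=\frac{(\im w)^2}{(\im z)^{t}},\qquad \im z>0,
\]
where $0<t<1$ and $z$ parametrizes the leaf. The holonomy of the foliation leaves a weight, a power of $\im z$, in the limiting $L^2$ norm. We arrange for this weight to be so singular that the tube has no nonzero square-integrable CR function. The tube does have approximate CR functions, concentrated near a strictly pseudoconvex point. These two facts are incompatible with \eqref{eq:intro}.

As a by-product, already in $\PP^3$ our domains have no strictly plurisubharmonic function near the boundary, and carry a smooth $\db$-closed form with no primitive continuous up to the boundary (Corollary \ref{cor:continuous}).

\subsection{Context and antecedents}
On strictly pseudoconvex boundaries, closed range goes back to Kohn and Rossi \cite{KohnRossi}. The weakly pseudoconvex theory has been extended to CR submanifolds of $\CC^N$ of hypersurface type by Nicoara \cite{Nicoara} and Baracco \cite{Baracco}, and to $C^3$ boundaries in Stein manifolds by Harrington and Raich \cite{HarringtonRaich}.

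On a pseudoconvex domain with $C^2$ boundary in $\PP^n$, the $\db$-equation is solvable in the Sobolev space $W^\sigma$ for small $\sigma>0$ depending on the domain \cite{OhsawaSibony1998, BerndtssonCharpentier, CaoShawWang}. This does not reach the exponent $1/2$ that corresponds to $L^2$ of the boundary. Sibony \cite{Sibony} gave conditions under which a strictly plurisubharmonic function exists near a $C^1$ pseudoconvex boundary in $\PP^n$.

Several of our tools come from earlier work.
\begin{itemize}
\item Disproving an estimate by scaling along a whole complex curve in the boundary is due to Barrett \cite{Barrett}. Christ \cite{Christ} applied the method to real operators, and Dall'Ara \cite{DallAra} formulated it for sublaplacians as a passage, by weak limits of rescaled solutions, to the normal bundle of a compact characteristic hypersurface. Lemma \ref{lem:scaling} follows this scheme, for $\db_b$ and a noncompact leaf.
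\item The three-manifold we start from is the Levi-flat boundary of a disc bundle of Diederich and Ohsawa \cite{DiederichOhsawa}. We embed it by means of the Maass--Shimura derivative of automorphic forms (see \cite[Section 5]{Zagier}), with $\bar z$ treated as an independent variable.
\item Poincar\'e series on laminations are discussed by Ghys \cite{Ghys}. CR sections of finite differentiability on Levi-flat manifolds were constructed by Ohsawa and Sibony \cite{OhsawaSibony2000}.
\end{itemize}

\subsection{Plan of the paper}
Section \ref{sec:basic} shows that the closed range estimate descends along finite maps, so that we may work in a weighted projective space. The three-manifold $\Lambda$ is built in Section \ref{sec:levi_flat}, and a domain with $\Lambda$ in its boundary in Section \ref{sec:domain}. Section \ref{sec:scaling} contains the scaling lemma. In Section \ref{sec:failure} we analyze the model and prove the main theorem.

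\section{Closed range and finite maps}\label{sec:basic}

\subsection{Setup}
Our data are the following:
\begin{itemize}
\item A complex manifold $Z$ of dimension $n$, with canonical bundle $K_Z$.
\item A relatively compact domain $D\subset Z$ with $C^1$ boundary $M$.
\item A holomorphic line bundle $E$ on $Z$.
\end{itemize}
We call $D$ \emph{pseudoconvex} if it is locally Stein near every boundary point. Norms are computed with continuous Hermitian metrics, whose choice is immaterial.

A section $f\in L^2(M,K_Z\otimes E)$ is \emph{CR} if $\int_Mf\wedge\db\phi=0$ for every smooth $E^{-1}$-valued $(0,n-2)$-form $\phi$ on $Z$. On noncompact hypersurfaces we use compactly supported $\phi$. Functions correspond to $E=K_Z^{-1}$.

\begin{dfn}[Closed range estimate]\label{def:estimate}
The closed range estimate holds for $K_Z\otimes E$ on $M$ if there is a constant $C$ with the following property: for every smooth section $u$ of $K_Z\otimes E$ on $Z$, there is a CR section $f\in L^2(M,K_Z\otimes E)$ such that
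\[
\lVert u-f\rVert_{L^2(M)}\leq C\lVert \db u\rVert_{L^2(M)}.
\]
\end{dfn}

Consider any closed realization of $\db_b:L^2(M)\to L^2_{0,1}(M)$ lying between the minimal one (the closure from smooth ambient functions) and the maximal one (defined by integration by parts). If its range is closed, then \eqref{eq:intro} holds by the open mapping theorem. Since $|\db_bu|\leq|\db u|$, the closed range estimate then holds for the trivial bundle. It is this estimate that we shall disprove.

\subsection{Descent}

\begin{lem}[Descent lemma]\label{lem:descent}
Let $\Phi:Z'\to Z$ be a proper, finite, surjective holomorphic map of $n$-dimensional manifolds, transversal to $M$. Let $\Omega$ be a connected component of $\Phi^{-1}(D)$. If the closed range estimate holds for $K_{Z'}\otimes\Phi^*E$ on $\partial\Omega$, then it holds for $K_Z\otimes E$ on $M$.
\end{lem}

\begin{proof}
By transversality, a defining function of $D$ pulls back to a defining function of $\Phi^{-1}(D)$. Hence $M':=\partial\Omega$ is a union of components of the $C^1$ hypersurface $\Phi^{-1}(M)$. Moreover, the real Jacobian of $\Phi:M'\to M$ is comparable to $J^2$, where $J$ is the norm of the complex Jacobian of $\Phi$.

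The map $\Omega\to D$ is a branched covering, of degree $N\geq1$ say. The branch locus of $\Phi$ and its preimage have real dimension at most $2n-2$, so they meet $M$ and $M'$ in null sets. Off these sets, $M'\to M$ is an orientation preserving covering with $N$ sheets.

For a $\Phi^*E$-valued $(n,0)$-form $f'$ along $M'$, let $Tf'$ be the sum of its pull-backs under the $N$ local inverses of $\Phi$. Then $|Tf'|\leq\sum |f'|/J$, and a change of variables gives $\lVert Tf'\rVert_{L^2(M)}\leq C\lVert f'\rVert_{L^2(M')}$. The identity
\[
\int_MTf'\wedge\db\phi=\int_{M'}f'\wedge\db\,\Phi^*\phi
\]
shows that $T$ preserves CR sections. If $u$ is smooth on $Z$, then $T\Phi^*u=Nu$ and $|\db\Phi^*u|\leq CJ\,|\db u|\circ\Phi$. Let $f'$ be the CR section that the hypothesis associates with $\Phi^*u$. Then
\[
\lVert u-N^{-1}Tf'\rVert_{L^2(M)}\leq C\lVert\db\Phi^*u\rVert_{L^2(M')}\leq C'\lVert\db u\rVert_{L^2(M)}.\qedhere
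\]
\end{proof}

\subsection{A weighted projective space}\label{sec:weighted}
Given an integer $g\geq2$, let
\[
Y_n=\{x\in\CC^{n+1}\colon (x_0,x_1)\neq0\}/\CC^*,
\]
where $\CC^*$ acts with weights $(1,1,g,\ldots,g)$. This is a complex manifold. Sections of its line bundle $\OO(k)$ are the functions of $x$ that are homogeneous of degree $k$. Note that $Y_n$ is the total space of $\OO(g)^{\oplus(n-3)}$ over $Y_3$.

Linear changes of $(x_0,x_1)$ and the shears $x_j\mapsto x_j+h_j(x_0,x_1)$, where $j\geq2$ and $h_j$ is a form of degree $g$, generate a Lie group $G$. It acts transitively on $Y_n$ and preserves $\OO(1)$. The map
\begin{equation}\label{eq:Phi}
\Phi_0([X])=[X_0^{n+1}:X_1^{n+1}:X_2^{(n+1)g}:\cdots:X_n^{(n+1)g}]
\end{equation}
from $\PP^n\setminus\{X_0=X_1=0\}$ to $Y_n$ is proper, finite and surjective. The bundle $K_{\PP^n}\otimes\Phi_0^*\OO(1)$ is trivial. Our aim is therefore to violate the closed range estimate for $K_{Y_n}\otimes\OO(1)$.

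\section{A Levi-flat three-manifold}\label{sec:levi_flat}

\subsection{Parameters}\label{sec:parameters}
The three cases of the introduction are treated together, with the following choices:
\begin{itemize}
\item In cases (A) and (C), $m=2n$ and $p=2$.
\item In case (B), $m=4$ and $2<p<12/5$.
\end{itemize}
In all cases we put
\[
g=m+1,\qquad q=p-1,\qquad \kappa=\frac{2g+2}{m}=2+\frac4m,\qquad \nu=\frac gm=1+\frac1m,
\]
and
\[
t_1=\frac{2\kappa}p-2,\qquad t_2=\frac{2\kappa}p-2\nu,\qquad t_3=\frac{2\kappa}q-\frac{2\kappa}p,\qquad \theta=\frac{\kappa-p}{q}.
\]
We shall use the inequalities
\begin{equation}\label{eq:convexity}
0<t_1<1,\qquad t_2>0,\qquad t_3>1,\qquad 0<\theta<1,
\end{equation}
and
\begin{equation}\label{eq:divergence}
\frac2m-\kappa+\frac{t_1}2+(n-3)t_2<-1.
\end{equation}
In cases (A) and (C) we have $t_1=\theta=4/m$, $t_2=2/m$ and $t_3=\kappa$, and the left side of \eqref{eq:divergence} is $-1-3/n$. In case (B) we have $\kappa=3$, $1/2<t_1<1$, $0<t_2<1/2$, $t_3=6/(pq)$ and $\theta=(3-p)/(p-1)$, and the left side of \eqref{eq:divergence} is less than $-3/2$.

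\subsection{The surface}
Let $H(x_0,x_1)$ be a binary form of degree $2g+2$ with simple zeros. Define
\[
F=(x_0x_3-x_1x_2)^2-H(x_0,x_1),\qquad S=\{F=0\}\subset Y_3.
\]
The differential of $F$ does not vanish along $S$. Indeed, $(F_{x_2},F_{x_3})\neq0$ where $x_0x_3\neq x_1x_2$, and $dF=-dH\neq0$ at the other points.

Let $\mathcal C$ be the hyperelliptic curve $\eta^2=H(x_0,x_1)$, where $\eta$ has weight $g+1$. It has genus $g$. Write $\mathcal C=\Gamma\backslash\HH$, with $\HH$ the upper half-plane and $\Gamma\subset PSL_2(\R)$ cocompact and torsion-free.

\begin{prp}[Parametrization of $S$]\label{prp:surface}
There is a holomorphic map $\hat x(z,w)$, defined for $z\in\HH$ and $w\in\PP^1\setminus\{z\}$ and with values in $\CC^4$, that induces a biholomorphism from the quotient of its domain by the diagonal action of $\Gamma$ onto $S$. For $\gamma\in\Gamma$,
\[
\hat x(\gamma z,\gamma w)=j_\gamma(z)\cdot\hat x(z,w),\qquad j_\gamma^m=1/\gamma',
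\]
where the dot denotes the weighted action of $\CC^*$.
\end{prp}

\begin{proof}
On the $\CC^*$-bundle $\{\eta^2=H,\ (x_0,x_1)\neq0\}$ over $\mathcal C$, the form $(x_0dx_1-x_1dx_0)/\eta$ is holomorphic and nowhere zero. It annihilates the fibers and is homogeneous of degree $-m$. Lift the uniformization to a map $(a_0,a_1,\eta)$ from $\HH$ to this bundle. After acting by a suitable nowhere zero holomorphic function, we may assume that the form pulls back to $dz$, that is,
\[
a_0a_1'-a_1a_0'=\eta.
\]
Then $a_i\circ\gamma=j_\gamma a_i$ with $j_\gamma^{-m}=\gamma'$. Put
\[
\hat x=(a_0,a_1,\mathcal Da_0,\mathcal Da_1),\qquad \mathcal Da=a'(z)+\frac{2\,a(z)}{m(z-w)}.
\]
From the identities
\[
\frac{\gamma'(z)}{\gamma z-\gamma w}=\frac1{z-w}+\frac{\gamma''(z)}{2\gamma'(z)},\qquad \frac{j_\gamma'}{j_\gamma}=-\frac{\gamma''}{m\gamma'},
\]
we get $\mathcal Da_i(\gamma z,\gamma w)=(j_\gamma/\gamma')\,\mathcal Da_i(z,w)=j_\gamma^g\,\mathcal Da_i(z,w)$. Also $a_0\mathcal Da_1-a_1\mathcal Da_0=\eta$, so $F\circ\hat x=0$. Finally, $x\mapsto(x_0,x_1,x_0x_3-x_1x_2)$ makes $S$ a bundle of affine lines over $\mathcal C$. For fixed $z$, the map $\hat x$ parametrizes a fiber by the affine coordinate $1/(z-w)$.
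\end{proof}

The image of $\HH\times\R\PP^1$ is a compact smooth three-manifold $L\subset S$, foliated by the complex curves $\{w=\mathrm{const}\}$. Every point of $L$ has a representative with $w\in\R$. The Poisson kernel
\[
P(z,w)=\frac{\im z}{|z-w|^2}\qquad(z\in\HH,\ w\in\R)
\]
satisfies $P(\gamma z,\gamma w)\gamma'(w)=P(z,w)$. Thus $P^{-1}\partial_w$ is a global vector field on $L$. For the same reason, a partition of unity gives a smooth real function $\by$ on $Y_3$ such that
\begin{equation}\label{eq:y}
\by=0\quad\text{and}\quad d\by|_{TS}=P\,d(\im w)\qquad\text{along }L.
\end{equation}

\subsection{A finite covering}\label{sec:covering}
Through $\hat x$, a section of $\OO(k)$ over $L$ is a function of $(z,w)$ with factor of automorphy $j_\gamma^k$. Since
\begin{equation}\label{eq:cross}
(\gamma z-\gamma w)^2=\gamma'(z)\gamma'(w)(z-w)^2,
\end{equation}
the function $(z-w)^{-2}P^{-1}$ defines a nowhere zero smooth section $\be_0$ of $\OO(m)$ over $L$. Extend it, smoothly and without zeros, to a tubular neighborhood $U$ of $L$ in $Y_3$.

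The $m$-th roots of $\be_0$ form an unramified covering $\widetilde U\to U$. On $\widetilde U$, the bundle $\OO(1)$ has a tautological smooth frame $\be$, and we set
\[
\bs=F/\be^{2g+2}.
\]
The preimage $\widetilde L$ of $L$ is connected, because the argument of $(z-w)^{-2}$ makes one full turn as $w$ runs through $\R\PP^1$. Let $\mathcal V$ be the total space of $\OO(g)^{\oplus(n-3)}$ over $\widetilde U$. It is a finite unramified covering of an open subset of $Y_n$.

We now introduce holomorphic coordinates. By Cartan's Theorem B on $\{(z,w)\in\HH\times\CC\colon z\neq w\}$, there is a holomorphic vector $V(z,w)\in\CC^4$ with $dF_{\hat x}(V)=1$. The map $(z,w,\tau)\mapsto[\hat x+\tau V]$ is a local biholomorphism near $\HH\times\R\times\{0\}$. Let $\bff$ be the holomorphic frame of $\OO(1)$ whose value at $\hat x+\tau V$ is a branch of $(z-w)^{-2/m}$, and replace $\tau$ with the coordinate $s=F/\bff^{2g+2}$. Each choice of the branch determines a lift of these coordinates to $\widetilde U$, in which
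\begin{equation}\label{eq:frame}
\widetilde L=\{s=0,\ \im w=0\},\qquad \be=e\,\bff,\qquad e|_{\widetilde L}=P^{-1/m},\qquad \bs=e^{-(2g+2)}s.
\end{equation}
Here $e$ is a smooth complex-valued function. The frame $\bff^g$ gives holomorphic fiber coordinates $\zeta\in\CC^{n-3}$ on $\mathcal V$.

\subsection{Separating the sheets}
In case (A), we use the fiber variables to pull the sheets of $\widetilde L$ apart.

\begin{lem}[Poincar\'e series]\label{lem:poincare}
There is a nowhere zero $C^1$ map $\bu:L\to\CC^2$ such that $u:=P^{-\nu}\bu$ and $\partial_wu$ are holomorphic in $z$.
\end{lem}

\begin{proof}
Given a bounded holomorphic function $b$ on $\HH$ and $\chi\in C_c^\infty(\R)$, consider
\begin{equation}\label{eq:series}
\sum_{\gamma\in\Gamma}\mathcal G(\gamma z,\gamma w),\qquad \mathcal G(z,w)=P(z,w)^\nu\,\frac{(z-w)^{2\nu}}{(z+i)^{2\nu}}\,b(z)\chi(w).
\end{equation}
By \eqref{eq:cross},
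\[
P(z,w)^{-\nu}\mathcal G(\gamma z,\gamma w)=c_\gamma(z-w)^{2\nu}\,\frac{\gamma'(z)^\nu\, b(\gamma z)}{(\gamma z+i)^{2\nu}}\,\chi(\gamma w),
\]
where $c_\gamma$ has modulus one and is locally constant on $\{\gamma w\neq\infty\}$. For $(z,w)$ in a compact set, the fraction is $O(\exp(-\nu d(i,\gamma i)))$, where $d$ is the hyperbolic distance. The derivative of $\chi(\gamma w)$ is bounded by a constant times the spherical derivative of $\gamma$ at $w$, which is $P(\gamma^{-1}i,w)/P(i,w)$.

By Harnack's inequality and the mean value property of $P(\cdot,w)$,
\[
\sum_{d(i,\gamma i)\geq T}\exp(-\nu d(i,\gamma i))\left(1+\frac{P(\gamma^{-1}i,w)}{P(i,w)}\right)\leq C\int_{T-1}^\infty \exp(-\nu r)\sinh r\,dr.
\]
This tends to zero as $T\to\infty$, because $\nu>1$. Hence \eqref{eq:series} defines a function on $L$ with the required regularity.

Fix $(z_0,w_0)$, and let $\chi$ decrease to the indicator function of $\{w_0\}$. By dominated convergence, the value of \eqref{eq:series} at $(z_0,w_0)$ tends to the sum over the stabilizer of $w_0$. This group is trivial or generated by a hyperbolic element, so the orbit of $z_0$ under it satisfies the Blaschke condition. Choose $b$ vanishing at every point of this orbit except $z_0$. The limit is then nonzero, so some series \eqref{eq:series} does not vanish at $(z_0,w_0)$.

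By compactness, finitely many such series give a map $\bu':L\to\CC^N\setminus\{0\}$. The pairs $(x,\mathcal A)\in L\times\CC^{2\times N}$ with $\mathcal A\bu'(x)=0$ form a $C^1$ manifold of real dimension $4N-1$. Therefore $\bu=\mathcal A\bu'$ has no zeros for almost every $\mathcal A$.
\end{proof}

In case (A), regard $\bu$ as a map to $\CC^{n-3}$ by appending zeros. In cases (B) and (C), put $\bu=0$. Define
\[
\Lambda=\{(x,\bu(x)\be^g)\colon x\in\widetilde L\}\subset\mathcal V.
\]
Since $\bu\be^g=u\bff^g$, this compact $C^1$ manifold is foliated by complex curves.

A nontrivial deck transformation multiplies $\be$ by an $m$-th root of unity $\omega\neq1$, and it multiplies $\be^g$ by $\omega^g=\omega$. Consequently, \emph{in case (A) the map $\mathcal V\to Y_n$ is injective on $\Lambda$, and hence on a neighborhood of $\Lambda$.}

\subsection{Leaf coordinates}\label{sec:leaf}
For $w_0\in\R$, the holomorphic functions
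\[
\frac{-1}{z-w_0},\qquad w-w_0,\qquad \zeta-u(z,w_0)-(w-w_0)\partial_wu(z,w_0),\qquad s
\]
are coordinates along the leaf $\{w=w_0\}$ of $\Lambda$. We call them \emph{leaf coordinates}, and denote them again by $(z,w,\zeta,s)$. We also write
\[
y_1=\im z,\qquad y_2=\im w.
\]
The leaf is now $\HH\times\{0\}$, and $P=y_1$ on it.

Fix a compact interval $I$ and a compact set $K\subset\HH$ containing $\Delta=\{|z-i|\leq1/2\}$. We take them so large that every point near $\Lambda$ has $z\in K$ and $\re w=0$ in leaf coordinates with some $w_0\in I$. Estimates below are uniform in $w_0\in I$.

The next lemma provides a global substitute for the coordinate $\zeta$.

\begin{lem}[Transversal coordinate]\label{lem:zeta}
Near $\Lambda$ there is a $\CC^{n-3}$-valued $C^1$ map $\bz$, vanishing on $\Lambda$ and smooth off $\Lambda$, such that in leaf coordinates
\begin{equation}\label{eq:zeta_limit}
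\lim_{\epsilon\to0}\epsilon^{-1}\bz(z,\epsilon w,\epsilon\zeta,\epsilon s)=\ell:=y_1^\nu\zeta+\beta_1(z)s+\beta_2(z)\bar s.
\end{equation}
The coefficients $\beta_i$ are smooth, and they and their derivatives depend continuously on $w_0$. The convergence is in $C^1_{\mathrm{loc}}$, and in $C^2_{\mathrm{loc}}$ on $\{(y_2,\zeta,s)\neq0\}$.
\end{lem}

\begin{proof}
In cases (B) and (C), take $\bz=e^{-g}\zeta$, the fiber coordinate in the frame $\be^g$.

In case (A), we mollify $\bu$ at a scale comparable to the distance from $\Lambda$. Let $\pi:U\to L$ be a smooth retraction. In leaf coordinates, the smooth function
\[
\bu^{(1)}=e^{-g}\big(u(z,0)+w\,\partial_wu(z,0)\big),
\]
restricted to $\widetilde L$, agrees with $\bu$ to first order along the leaf. Hence, at points of the leaf,
\begin{equation}\label{eq:v}
d(\bu^{(1)}-\bu\circ\pi)|_{TS}=\bv\,d\by|_{TS}
\end{equation}
for a unique $\bv$. This is a globally defined function on $L$, since it is characterized by the requirement that the $1$-jet $(\bu\circ\pi+\by\bv)\be^g$ satisfy the Cauchy--Riemann equations on $S$. It is continuous, together with all its derivatives along the leaves.

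Let $\phi_\tau$ be the flow of $P^{-1}\partial_w$, and let $\vartheta\in C_c^\infty(\R)$ be even, with integral one. For $x\in\widetilde U$ and $\xi\in\CC^{n-3}$, put $r=(\by(x)^2+|\bs(x)|^2+|\xi|^2)^{1/2}$ and
\begin{equation}\label{eq:Theta}
\Theta(x,\xi)=\left(x,\ \Big[\xi+\int_\R\big(\bu+\by(x)\bv\big)(\phi_{r\tau}\pi x)\,\vartheta(\tau)\,d\tau\Big]\be^g\right).
\end{equation}
This map is continuous, is smooth where $r>0$, and sends $\{r=0\}=\widetilde L\times\{0\}$ onto $\Lambda$ (we shrink $U$ if necessary).

Evaluate $\Theta$ at $x=(z,\epsilon w,\epsilon s)$ and $\epsilon\xi$. Write
\[
r=\epsilon r',\qquad \by=\epsilon y',\qquad \phi_{\epsilon\tau}\pi x=(z+\epsilon z_1,\epsilon w_1).
\]
The functions $r'^2,y',z_1,w_1$ are smooth in all variables up to $\epsilon=0$. The function $z_1$ does not depend on $\tau$, and for $\epsilon=0$ the function $w_1$ is affine in $\tau$ with slope $1/y_1$. We have
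\begin{align*}
\bu(z+\epsilon z_1,\epsilon w_1)&=\bu(z,0)+\epsilon\,d\bu_{(z,0)}(z_1,w_1)+\epsilon E_1,\\
\bv(z+\epsilon z_1,\epsilon w_1)&=\bv(z,0)+E_0.
\end{align*}
As functions of $(z,z_1,w_1)$, the errors $E_0$, $E_1$ and $\partial_{w_1}E_1$ tend to zero locally uniformly, together with all their derivatives in $z$ and $z_1$.

Consider the average of $E_1+y'E_0$ against $r'^{-1}\vartheta(\tau/r')\,d\tau$. Taking $w_1$ as the variable of integration, we see that it tends to zero in $C^2_{\mathrm{loc}}(\{r'>0\})$. Its first derivatives tend to zero uniformly up to $r'=0$. For $E_1$, this holds because $r'$ is Lipschitz. For $y'E_0$, it holds because a derivative of the kernel costs a factor $1/r'$, while $|y'|\leq r'$. Since $\vartheta$ is even, averaging the term $d\bu_{(z,0)}(z_1,w_1)$ amounts to setting $\tau=0$, up to an error of the same kind.

By \eqref{eq:v}, the square bracket in \eqref{eq:Theta} is therefore
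\[
\bu^{(1)}(x)+\epsilon\big(\xi-\beta_1(z)s-\beta_2(z)\bar s+o(1)\big)
\]
for suitable $\beta_1,\beta_2$, where $o(1)$ refers to the two topologies in the statement. In other words, the leaf coordinate $\zeta$ of $\Theta$ is
\[
\epsilon\,y_1^{-\nu}\big(\xi-\beta_1s-\beta_2\bar s+o(1)\big).
\]
In particular, $d\Theta$ extends continuously to $\{r=0\}$ and is invertible there. Thus $\Theta$ is a $C^1$ diffeomorphism near $\widetilde L\times\{0\}$. Let $\bz$ be the $\xi$-component of $\Theta^{-1}$. Inverting the rescaled maps gives \eqref{eq:zeta_limit}.
\end{proof}

At a point with $\re w=0$, apply \eqref{eq:zeta_limit} with $\epsilon=r:=|(y_2,\zeta,s)|$. We obtain
\begin{equation}\label{eq:zeta_pointwise}
\nabla_z^{\,j}\nabla_{w,\zeta,s}^{\,k}(\bz-\ell)=o(r^{1-k})\qquad(j+k\leq2).
\end{equation}
Hence $|\bz|\,|\nabla^2\bz|\to0$ at $\Lambda$, and \emph{$|\bz|^2$ is of class $C^2$}. We also note that, near $\Lambda$, the functions $\by,\bz,\bs$ vanish simultaneously only on $\Lambda$.

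\section{Construction of the domain}\label{sec:domain}

\subsection{The boundary near $\Lambda$}
For a constant $B\geq1$, define
\[
R=\big(\by^2+|\bz|^2+|B\bs|^{2/q}\big)^{1/2},\qquad \rho=-\im\bs+R^p.
\]
The function $\rho$ is $C^2$ in case (A) and $C^\infty$ in case (C). In case (B), put $\varsigma=|\bs|^{1/q-1}\bs$, which is H\"older of exponent $1/q$. The derivatives of $R^p$ with respect to $\by,\bz,\bs$ are homogeneous of degree one in $(\by,\bz,\varsigma)$, and H\"older of exponent $2-q$ on the unit sphere. Hence
\begin{equation}\label{eq:holder}
\rho\in C^{1,\alpha}\quad\text{with}\quad\alpha=\frac{2-q}q=\frac{3-p}{p-1}\qquad\text{in case (B)}.
\end{equation}
In all cases, $\rho$ is smooth near each point of $\{\rho\leq0\}\setminus\Lambda$, because $\bs\neq0$ there. On $\Lambda$, the form $\partial\rho$ is a nonzero multiple of $ds$.

\begin{prp}[Levi form]\label{prp:levi}
If $B$ is large enough, the hypersurface $\{\rho=0\}$ is strictly pseudoconvex at all its points outside $\Lambda$ that are close enough to $\Lambda$. Moreover, in leaf coordinates with $z\in K$ and $(w,\zeta,s)$ small,
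\begin{equation}\label{eq:coercive}
\im s\geq cR^p\qquad\text{on }\{\rho=0\}.
\end{equation}
\end{prp}

\begin{proof}
The constants $c,C$ are independent of $B$. The symbols $O$ and $o$ refer to $R\to0$ with $B$ fixed.

Write $e^{-(2g+2)}=k(1+i\mu)$, with $k,\mu$ real. By \eqref{eq:frame}, $k=P^\kappa$ and $\mu=0$ on $\widetilde L$. Then
\[
\rho/k=-\im s+\Psi,\qquad \Psi=R^p/k-\mu\re s.
\]
We have $|s|\leq CR^q/B$ and $|\mu|\leq C(|y_2|+|s|)\leq CR$. Since $q+1=p$, this gives \eqref{eq:coercive} for large $B$.

Fix a point of $\{\rho=0\}\setminus\Lambda$, and leaf coordinates in which it has $z\in K$ and $\re w=0$. There $|(w,\zeta,s)|\leq CR$. Write a $(1,0)$-vector as $v=v'+v_s\partial_s$, with $v'=(v_z,v_w,v_\zeta)$, and put
\[
\lVert v\rVert=|v_z|+R^{-1}(|v_w|+|v_\zeta|).
\]

We first estimate the complex Hessian of $\Psi$ on $v'$. Let
\[
Q=y_1^{-t_1}y_2^2+y_1^{-t_2}|\zeta|^2+y_1^{t_3}|Bs|^{2/q}.
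\]
By \eqref{eq:y}, \eqref{eq:frame} and \eqref{eq:zeta_pointwise}, the difference $k^{-2/p}R^2-Q$ and its derivatives of order at most two along $\nabla_z$, $R\nabla_w$, $R\nabla_\zeta$ are bounded at our point by
\[
CR|s|+o(R^2)\leq\big(C/B+o(1)\big)R^2.
\]
Here the factor $R$ in the vector fields is frozen. The same derivatives of $\mu\re s$ are bounded by $CR|s|\leq CR^p/B$.

By \eqref{eq:convexity}, the complex Hessians of the three terms of $Q$, evaluated on $v'$, are at least
\[
c\big(y_2^2|v_z|^2+|v_w|^2\big),\qquad c\big(|\zeta|^2|v_z|^2+|v_\zeta|^2\big),\qquad c|Bs|^{2/q}|v_z|^2.
\]
For the first term, the real Hessian in $(y_1,y_2)$ has determinant $2t_1(1-t_1)y_1^{-2t_1-2}y_2^2$. For the second, we use that $-t_2\log y_1$ is strictly subharmonic. For the third, we use that $y_1^{t_3}$ is strictly convex.

If $B$ is large and $R$ is small, it follows that $Q$ is comparable to $R^2$, and that the Hessian of $k^{-2/p}R^2$ on $v'$ is at least $cR^2\lVert v\rVert^2$. Since $p\geq2$, we conclude that
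\begin{equation}\label{eq:main_hessian}
\partial\db\Psi(v',\overline{v'})\geq cR^p\lVert v\rVert^2.
\end{equation}

Now let $v\neq0$ be complex tangent to $\{\rho=0\}$. Since $\Psi_s=O(R)$ and $\partial\Psi(v')=O(R^p)\lVert v\rVert$, we have $v_s=O(R^p)\lVert v\rVert$. In particular $\lVert v\rVert\neq0$. Direct differentiation, together with the bound $|s|\geq cR^p$, gives
\[
\partial\db\Psi(\partial_s,\overline{v'})=O(R)\lVert v\rVert,\qquad \Psi_{s\bar s}=O\big(1+R^{p-2}|s|^{2/q-2}\big)=O(R^{2/q-p}).
\]
Thus the terms of $\partial\db\Psi(v,\bar v)$ that contain $v_s$ are $o(R^p)\lVert v\rVert^2$. As $\im s$ is pluriharmonic, \eqref{eq:main_hessian} shows that the Levi form is positive on $v$.
\end{proof}

From now on, $B$ is fixed.

\subsection{Closing up the boundary}
In case (A), we identify a neighborhood of $\Lambda$ with its image in $Y_n$. In case (B), we have $2g+2=3m$, so $\by$, $\bs$ and $|\bz|$ are invariant under deck transformations. We regard them as functions on an open subset of $Y_n$, and replace $\Lambda$ with its image. In both cases we put $Z=Y_n$. In case (C), we put $Z=\mathcal V$.

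\begin{prp}[The domain]\label{prp:domain}
There is a pseudoconvex domain $D\Subset Z$ that coincides with $\{\rho<0\}$ near $\Lambda$, and whose boundary is smooth and strictly pseudoconvex outside $\Lambda$.
\end{prp}

\begin{proof}
We work in a small compact neighborhood of $\Lambda$ in which Proposition \ref{prp:levi} applies. For $A,\delta>0$, define
\[
\rho_1=1+A(\by^2+|\bz|^2)-\re\big((-i\bs/\delta)^{-1/2}\big),
\]
using the principal branch. On $\{\rho\leq0\}\setminus\Lambda$ we have $\im\bs>0$, so the real part lies between $(\delta/(2|\bs|))^{1/2}$ and $(\delta/|\bs|)^{1/2}$. Hence $\rho_1\to-\infty$ at $\Lambda$, and $R^p\leq|\bs|\leq\delta$ on $\{\rho\leq0,\ \rho_1\leq0\}$. If $\delta$ is small, depending on $A$, we also have $|\bs|\geq\delta/4$ on the cap $\{\rho\leq0,\ \rho_1=0\}$.

We claim that $\{\rho_1=0\}$ is strictly pseudoconvex along the cap, if $A$ is large and then $\delta$ is small. At a point of the cap, take leaf coordinates with $z\in K$ and $\re w=0$, and replace $s$ with $\tau=(-is/\delta)^{-1/2}$. Then $\tau$ stays in a compact subset of $\CC^*$ independent of $A$, and $(w,\zeta)\to0$ as $\delta\to0$. In the variables $(z,w,\zeta,\tau)$, the function $\rho_1$ converges in $C^2_{\mathrm{loc}}$ to
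\[
\big[1+A(\by^2+|\bz|^2)-\re(\tau e^{g+1})\big]_{s=0}.
\]
On the slice $\{w=0,\ \zeta=0\}$, this limit defines the set $\re\tau>y_1^{\kappa/2}$, which is strictly pseudoconvex because $\kappa>2$. The term containing $A$ vanishes to second order on the slice. It does not change the tangent space there, and it adds at least $cA(|v_w|^2+|v_\zeta|^2)$ to the Hessian. By compactness, the limiting Levi form is positive definite for large $A$. This proves the claim.

The equation $\rho_1=0$ says that a smooth function independent of $\delta$ equals $\delta^{1/2}$. By Sard's theorem, we may choose $\delta$ so that $\{\rho=0\}$ and $\{\rho_1=0\}$ meet transversally. Their intersection is compact and disjoint from $\Lambda$. Near it, $\exp(N\rho)-1$ and $\exp(N\rho_1)-1$ are strictly plurisubharmonic for large $N$. A regularized maximum of these two functions rounds off the corner of $\{\rho<0,\ \rho_1<0\}$ and keeps the boundary strictly pseudoconvex. Let $D$ be the component of the resulting open set that has $\Lambda$ in its boundary.

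It remains to check pseudoconvexity at $\Lambda$, where in case (B) the Levi form is not defined. Let $\mathcal B$ be a small coordinate ball centered at a point of $\Lambda$. Then $D\cap\mathcal B$ is contained in the Stein manifold $\mathcal B\setminus\{s=0\}$, and is strictly pseudoconvex at all its boundary points in that manifold. A locally Stein open subset of a Stein manifold is Stein \cite{DocquierGrauert}, so $D\cap\mathcal B$ is Stein.
\end{proof}

\section{The scaling argument}\label{sec:scaling}

\subsection{The model hypersurface}
Let $M=\partial D$. Fix $w_0\in I$ that is not fixed by any nontrivial element of $\Gamma$; only countably many values are excluded. The corresponding leaf is an injectively immersed copy of $\HH$. Thus the map from its leaf coordinates to $Z$ is injective near each compact subset of $\HH\times\{0\}$.

In these coordinates, consider the dilations
\[
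\mathrm{D}_\epsilon(z,w,\zeta,s)=(z,\epsilon w,\epsilon\zeta,\epsilon^ps).
\]
By \eqref{eq:y}, \eqref{eq:frame} and \eqref{eq:zeta_limit}, and since $p/q>1$,
\begin{equation}\label{eq:rho_limit}
\epsilon^{-p}\rho\circ\mathrm D_\epsilon\longrightarrow y_1^\kappa(\psi-\im s)\quad\text{in }C^1_{\mathrm{loc}},\qquad \psi:=\big(y_1^{-t_1}y_2^2+y_1^{-t_2}|\zeta|^2\big)^{p/2}.
\end{equation}
The \emph{model hypersurface} is
\[
M_0=\{\im s=\psi\}\subset\HH\times\CC^{n-1}.
\]
We parametrize it by $(z,w,\zeta,\re s)$ and denote by $d\lambda$ the Lebesgue measure in these variables. Let $\mathcal H$ be the Hilbert space with norm
\[
\lVert f\rVert_{\mathcal H}^2=\int_{M_0}|f|^2\,y_1^{2/m-\kappa}\,d\lambda.
\]

\subsection{Scaling lemma I: statement}
Fix a smooth function $\chi(z)$, supported in $\Delta$ and equal to $1$ on $\{|z-i|\leq1/4\}$. An entire function $h(z,w,s)$ is called \emph{admissible} if, for all $c,N>0$, the function $(1+|w|+|s|)^N|h|$ is bounded on $\{z\in\Delta,\ \im s\geq c|y_2|^p\}$. In that case $\chi h\in\mathcal H$.

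\begin{lem}[Scaling lemma]\label{lem:scaling}
Assume that the closed range estimate holds for $K_Z\otimes\OO(1)$ on $M$. Then there is a constant $C$ with the following property: for every admissible $h$, there is a CR function $f\in\mathcal H$ such that
\begin{equation}\label{eq:model_estimate}
\lVert\chi h-f\rVert_{\mathcal H}\leq C\lVert\chi_{\bar z}\,h\rVert_{\mathcal H}.
\end{equation}
\end{lem}

The proof takes up the next three subsections.

\subsection{Scaling lemma II: the norms}
Extend $\rho$ from a neighborhood of $\Lambda$ to a $C^1$ defining function of $D$. Give $\OO(1)$ the metric in which $|\be_0|=1$, so that $|\bff|=|e|^{-1}$. A section of $K_Z\otimes\OO(1)$ then determines a volume form along $M$. Dividing this form by $d\rho$ and integrating over $M$ gives the square of an equivalent $L^2(M)$ norm, which we use from now on.

Near a compact piece of the leaf, $M$ is a graph over the variables $(z,w,\zeta,\re s)$. We identify sections with their coefficients in the frame $dz\wedge dw\wedge d\zeta\wedge ds\otimes\bff$. Up to a constant, the squared norm of $f$ is locally the integral of
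\[
|f|^2\,|e|^{-2}\left|\frac{\partial\rho}{\partial\im s}\right|^{-1}d\lambda.
\]
The weight here is continuous, and equals $y_1^{2/m-\kappa}$ on the leaf. Pulling back by $\mathrm D_\epsilon$, we obtain
\begin{equation}\label{eq:measure_limit}
\epsilon^{\sigma}\,|f\circ\mathrm D_\epsilon|^2\big(y_1^{2/m-\kappa}+o(1)\big)\,d\lambda,\qquad \sigma=2(n-2)+p,
\end{equation}
locally uniformly. By \eqref{eq:rho_limit}, the graphs $M_\epsilon:=\mathrm D_\epsilon^{-1}M$ converge to $M_0$ in $C^1_{\mathrm{loc}}$.

\subsection{Scaling lemma III: the test sections}
Let $\chi_1\in C_c^\infty(\CC^{n-1})$ be equal to $1$ near the origin. For small $\epsilon$,
\[
u_\epsilon=\chi(z)\,\chi_1\big(\epsilon^{-1/2}(w,\zeta,s)\big)\,h(z,\epsilon^{-1}w,\epsilon^{-p}s)
\]
defines a smooth compactly supported section of $K_Z\otimes\OO(1)$.

On its support we have $|y_2|\leq CR$ and $|\zeta|\leq C(R+|w|)$. By \eqref{eq:coercive}, the corresponding part of $M_\epsilon$ satisfies
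\[
\im s\geq c|y_2|^p,\qquad |\zeta|\leq C\big(|w|+(\im s)^{1/p}\big),
\]
with constants independent of $\epsilon$. Hence $h$ decreases there faster than any power of $|(w,\zeta,s)|$, uniformly in $\epsilon$.

Since $h$ is holomorphic, $\db u_\epsilon$ involves only derivatives of the cut-offs. After rescaling, the term coming from $\chi_1$ is supported where $|(w,\zeta,s)|\geq c\epsilon^{-1/2}$, so its norm is $O(\epsilon^N)$ for every $N$. Dominated convergence applies to the term coming from $\chi$. We get
\begin{equation}\label{eq:datum}
\limsup_{\epsilon\to0}\epsilon^{-\sigma}\lVert\db u_\epsilon\rVert^2_{L^2(M)}\leq C\lVert\chi_{\bar z}\,h\rVert_{\mathcal H}^2,
\end{equation}
with $C$ independent of $h$.

\subsection{Scaling lemma IV: passage to the limit}
By hypothesis, there are CR sections $f_\epsilon$ on $M$ with
\[
\lVert u_\epsilon-f_\epsilon\rVert_{L^2(M)}\leq C\lVert\db u_\epsilon\rVert_{L^2(M)}.
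\]
Let $K'$ be a compact set in the space of the variables $(z,w,\zeta,\re s)$. For small $\epsilon$, the part of $M_\epsilon$ over $K'$ is mapped injectively into $M$, and $u_\epsilon\circ\mathrm D_\epsilon=\chi h$ on it. By \eqref{eq:measure_limit} and \eqref{eq:datum},
\[
\limsup_{\epsilon\to0}\int_{K'}|\chi h-f_\epsilon\circ\mathrm D_\epsilon|^2\,y_1^{2/m-\kappa}\,d\lambda\leq C\lVert\chi_{\bar z}\,h\rVert^2_{\mathcal H},
\]
where $C$ depends neither on $K'$ nor on $h$.

A diagonal subsequence of $f_\epsilon\circ\mathrm D_\epsilon$ therefore converges weakly in $L^2_{\mathrm{loc}}$ to a function $f$. Lower semicontinuity of the norm gives \eqref{eq:model_estimate}, and in particular $f\in\mathcal H$.

Finally, let $\phi$ be a test form of bidegree $(n,n-2)$ on $\HH\times\CC^{n-1}$. The dilations are holomorphic, so $\int_{M_\epsilon}(f_\epsilon\circ\mathrm D_\epsilon)\,\db\phi=0$ for small $\epsilon$. Since $M_\epsilon\to M_0$ in $C^1_{\mathrm{loc}}$, the pull-backs of $\db\phi$ to the parameter space converge uniformly. Hence $\int_{M_0}f\,\db\phi=0$, and $f$ is CR. This proves Lemma \ref{lem:scaling}.

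\section{Failure of closed range}\label{sec:failure}

\subsection{Fourier analysis of the model}
The rotations $\zeta\mapsto\omega\zeta$, $|\omega|=1$, preserve $M_0$, its CR structure and the norm of $\mathcal H$. We call a function \emph{invariant} if it is fixed by them. For $n=3$, every function is invariant.

\begin{prp}[Liouville property]\label{prp:liouville}
Every invariant CR function in $\mathcal H$ is zero. Consequently, the invariant elements of $\mathcal H$ are orthogonal to all CR functions in $\mathcal H$.
\end{prp}

\begin{proof}
A CR function $f$ on $M_0$ is annihilated by the vector fields $\partial_{\bar a}-i\psi_{\bar a}\,\partial_{\re s}$, where $a$ is any of the variables $z,w,\zeta_j$. Let $\hat f$ be its Fourier transform in $(\re z,\re w,\re s)$, with dual variable $\xi\in\R^3$. The CR equations say that
\[
\exp(\xi_1y_1+\xi_2y_2+\xi_3\psi)\,\hat f
\]
is independent of $y_1$ and $y_2$, and holomorphic in $\zeta$. If $f$ is invariant, this expression is also independent of $\zeta$. Call it $b(\xi)$. By Plancherel's theorem, $\lVert f\rVert^2_{\mathcal H}$ is a constant times
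\[
\int_{\R^3}|b(\xi)|^2\left(\int\exp\big(-2(\xi_1y_1+\xi_2y_2+\xi_3\psi)\big)\,y_1^{2/m-\kappa}\,dy_1\,dy_2\,d\lambda(\zeta)\right)d\xi.
\]
For fixed $\xi$, the exponential is bounded below on $\{y_1<1,\ \psi<1\}$. For fixed $y_1$, the ellipsoid $\{\psi<1\}$ has volume $c\,y_1^{t_1/2+(n-3)t_2}$. By \eqref{eq:divergence}, the inner integral is infinite for every $\xi$. Hence $b=0$.

The orthogonal projection onto the invariant functions is the average over rotations, which preserves CR functions. This gives the second assertion.
\end{proof}

\subsection{Approximate CR functions}

\begin{prp}[Concentration]\label{prp:peak}
There are admissible functions $h_j$ with $\lVert\chi h_j\rVert_{\mathcal H}>0$ and
\[
\lim_{j\to\infty}\frac{\lVert\chi_{\bar z}\,h_j\rVert_{\mathcal H}}{\lVert\chi h_j\rVert_{\mathcal H}}=0.
\]
\end{prp}

\begin{proof}
On $M_0$ we have $\im s\geq y_1^{p-\kappa}|y_2|^p$. Maximizing over $y_2$ gives
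\[
py_2-\im s\leq q\,y_1^\theta.
\]
Since $0<\theta<1$, there is $c_0>0$ such that $q\big(y_1^\theta-1-\theta(y_1-1)\big)\leq-2c_0(y_1-1)^2$ on $\Delta$. The polynomial
\[
\varphi=is-ipw-q+iq\theta(z-i)-c_0(z-i)^2
\]
therefore satisfies
\[
\re\varphi\leq-c_0|z-i|^2\qquad\text{on }M_0\cap\{z\in\Delta\}.
\]
It vanishes at the point $(z,w,\zeta,s)=(i,i,0,i)$ of $M_0$.

Choose a nonzero $\vartheta\in C_c^\infty((0,1))$, and let $W(w)=\int\exp(iw\xi)\vartheta(\xi)\,d\xi$. This entire function satisfies $|W(w)|\leq C_N(1+|w|)^{-N}\max\{1,\exp(-\im w)\}$ for every $N$. Since $p>1$, the functions
\[
h_j=W(w)\,W(s)\exp(j\varphi)\qquad(j\geq1)
\]
are admissible.

On the support of $\chi_{\bar z}$ we have $\re\varphi\leq-c_0/16$, so
\[
\lVert\chi_{\bar z}\,h_j\rVert_{\mathcal H}\leq\exp\big(-(j-1)c_0/16\big)\lVert\chi_{\bar z}\,h_1\rVert_{\mathcal H}.
\]
On a neighborhood of $(i,i,0,i)$ in $M_0$ we have $\chi=1$ and $\re\varphi\geq-c_0/32$, and $W(w)W(s)\neq0$ almost everywhere. Hence $\lVert\chi h_j\rVert_{\mathcal H}\geq c\exp(-jc_0/32)$.
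\end{proof}

\subsection{Proof of failure of closed range}

\begin{thm}[The range of $\db_b$ need not be closed]\label{thm:main}
In each of the following situations, there is a pseudoconvex domain $\Omega$ such that
\[
\db_b:L^2(\partial\Omega)\to L^2_{0,1}(\partial\Omega)
\]
does not have closed range.
\begin{itemize}
\item[(A)] $n\geq5$, and $\Omega\subset\PP^n$ has $C^2$ boundary.
\item[(B)] $n\in\{3,4\}$, $\alpha\in(0,1)$ is given, and $\Omega\subset\PP^n$ has $C^{1,\alpha}$ boundary.
\item[(C)] $n\geq3$, and $\Omega$ is a relatively compact domain with $C^\infty$ boundary in a finite unramified covering of an open subset of $\PP^n$.
\end{itemize}
The conclusion holds for every closed realization of $\db_b$ between the minimal and the maximal one.
\end{thm}

\begin{proof}
In case (B), choose $p$ so close to $2$ that the exponent in \eqref{eq:holder} is at least the given $\alpha$. Let $D$ be the domain of Proposition \ref{prp:domain}.

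Suppose that the closed range estimate holds for $K_Z\otimes\OO(1)$ on $M=\partial D$. For admissible $h$, the function $\chi h$ does not depend on $\zeta$ except through $\psi$, so it is invariant. By Proposition \ref{prp:liouville} and Lemma \ref{lem:scaling},
\[
\lVert\chi h\rVert_{\mathcal H}\leq\lVert\chi h-f\rVert_{\mathcal H}\leq C\lVert\chi_{\bar z}\,h\rVert_{\mathcal H}.
\]
This contradicts Proposition \ref{prp:peak}. So the estimate fails on $M$.

We now pass to projective space. The group $G$ of Section \ref{sec:weighted} is transitive on $Y_n$. By the parametric transversality theorem, for almost every $a\in G$ the map $\Phi=a\circ\Phi_0$ is transversal to both of the following smooth manifolds:
\begin{itemize}
\item the real hypersurface $M\setminus\Lambda$, which in case (C) is only immersed in $Y_n$;
\item the complex hypersurface $\{F=0\}\subset Y_n$.
\end{itemize}
Along $\Lambda$, the form $\partial\rho$ is a nonzero multiple of $dF$. Hence $\Phi$ is transversal to all of $M$.

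In cases (A) and (B), let $Z'=\PP^n\setminus\{X_0=X_1=0\}$. In case (C), let $Z'$ be the pull-back of the covering $\mathcal V$ under $\Phi$, and denote again by $\Phi$ the induced map $Z'\to Z$. Let $\Omega$ be a component of $\Phi^{-1}(D)$. By transversality, its boundary is as regular as $M$. It is pseudoconvex, because preimages of Stein open sets under finite maps are Stein.

The bundle $K_{Z'}\otimes\Phi^*\OO(1)$ is trivial. By Lemma \ref{lem:descent}, the closed range estimate fails for functions on $\partial\Omega$. The theorem follows from the remark after Definition \ref{def:estimate}.
\end{proof}

\subsection{Boundary regularity of $\db$}
On a smooth bounded pseudoconvex domain in $\CC^n$, the $\db$-equation can be solved smoothly up to the boundary \cite{Kohn1973}. On our domains, even continuity fails.

\begin{cor}\label{cor:continuous}
Let $\Omega$ be one of the domains constructed in Theorem \ref{thm:main}.
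\begin{enumerate}
\item There is no $C^2$ strictly plurisubharmonic function on a neighborhood of $\partial\Omega$.
\item There is a smooth $\db$-closed $(0,1)$-form $\beta$ on a neighborhood of $\overline\Omega$ such that $\db v=\beta$ has no solution on $\Omega$ with $v\in C(\overline\Omega)$.
\end{enumerate}
\end{cor}

\begin{proof}
The set $\Lambda'=\Phi^{-1}(\Lambda)\cap\partial\Omega$ is compact and nonempty. Since $\Phi$ is finite and open, each point of $\Lambda'$ is the center of a nonconstant holomorphic disc contained in $\Lambda'$. The maximum principle, applied at a maximum point on $\Lambda'$, proves (1).

For (2), note that $\be_1=\Phi^*\be_0$ is a nowhere zero smooth section of $\OO_{\PP^n}(m(n+1))$ near $\overline\Omega$. Put $\beta=\db\be_1/\be_1$. Suppose that $\db v=\beta$ with $v\in C(\overline\Omega)$. Then $\exp(-v)\be_1$ is holomorphic on $\Omega$, and continuous and nowhere zero on $\overline\Omega$. It is also holomorphic along small discs in $\Lambda'$, because these can be translated into $\Omega$ in a chart. Along each such disc, minus the logarithm of its Fubini--Study norm is subharmonic and not harmonic. This again contradicts the maximum principle.
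\end{proof}

\subsection{A remark on the smoothness of the boundary}
The finite regularity in (A) and (B) comes from a conflict between two requirements. For $p=2$, the function $y_1^{2-\kappa}y_2^2$ has the strict convexity used in Proposition \ref{prp:levi} only if $2<\kappa<3$. On the other hand, $\bs$ is single-valued near $L$ only if $\kappa$ is an integer. Case (B) keeps $\kappa=3$ and gives up $p=2$. Case (C) passes to a covering. Case (A) separates the sheets of that covering with the map $\bu$, for which we have only finite differentiability. Our argument leaves open whether $\db_b$ has closed range on every $C^\infty$ pseudoconvex boundary embedded in $\PP^n$.

\end{document}
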